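\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\wS}{\widetilde S}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Prime Fano 3-folds of index 2 with a moving half elephant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every codimension, the Hilbert series of the prime Fano 3-folds of index 2 that have a moving half elephant and an elephant with isolated singularities. Besides those of the five del Pezzo 3-folds there are exactly 33, and we construct a prime 3-fold for each.
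\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. A Fano 3-fold $X$ with $\Q$-factorial terminal singularities is \emph{prime of index 2} if $\Cl(X)=\Z\cdot A$ and $-K_X=2A$. Members of $|2A|$ are \emph{elephants} and members of $|A|$ are \emph{half elephants}. The Hilbert series of $(X,A)$ is determined by $h=h^0(X,A)$ and the basket of singularities. Brown and Suzuki \cite{BS} list 1492 candidate series, and the basic problem is to decide which of them occur.

For coprime $0<b<c$ with $r=b+c$ odd, we write $[b,c]$ for the point $\frac1r(2,a,-a)$ with $ac\equiv1 \bmod r$. For example $[1,r-1]=\frac1r(1,2,r-1)$ and $[2,3]=\frac15(2,2,3)$. Every point of the basket has this form.

\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $X$ be a non-Gorenstein prime Fano 3-fold of index 2 with $h\ge2$, and suppose that some elephant of $X$ has isolated singularities. Then $h$ and the basket of $X$ form one of the 33 pairs in Table \ref{tab}.

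Conversely, each of these pairs is realised by a prime Fano 3-fold of index 2 that has a Du Val K3 elephant.
\end{theorem}

In particular the basket has at most three points, each of index at most 11. The Gorenstein case consists of the del Pezzo 3-folds of degree $1,\dots,5$.

The assumption on the elephant is that of Sano's deformation theorem \cite{Sano}. It is used only to exclude Hilbert series, and we do not prove that it always holds. The theorem does not count deformation families, and it says nothing about $h\le1$.

\subsection{Framework}

Prokhorov and Reid \cite{PR} proved, with no assumption on elephants, that $h\le5$ and that there is a single family with $h=5$. They proposed the cases $h=4$ and $h=3$ as a challenge, and report partial results of Khrabrov on them. Ducat \cite{Duc} extended their construction. Coughlan and Ducat \cite{CD} obtained families in codimension 4 and 5 from cluster varieties. Campo \cite{Cam} realised 34 series in codimension 4 as quotients of Fano 3-folds of index 1 by an involution. These last three works construct examples, not always of Picard rank one. For instance, Ducat's examples \#40837 ($h=4$, basket $[1,4]$) and \#40664 ($h=3$, basket $[1,6]$) have Picard ranks 4 and 5. By Theorem \ref{main} the first series has a prime realisation, while the second has none with a normal elephant.

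We use Campo's double cover in the opposite direction, to obstruct Hilbert series. The double cover of $X$ branched in an elephant has a Gorenstein model with one distinguished point, and the basket of $X$ prescribes the number of crepant divisors over that point. We then count the same divisors from the equations of the model.

The passage to Gorenstein models containing planes follows Takagi \cite{Tak}, and the deformation argument for the elephant is Beauville's \cite{Bea}. The normal forms in Section \ref{simple} are familiar from the log Calabi--Yau families used in \cite{CD}.

\subsection{Details of the classification}

The degree is $A^3=h-2+\sum bc/2r$. The 16 series without a star have codimension at most 4 and were known to occur \cite{BS,PR,Duc,CD,Cam}. For the 17 starred series we know of no earlier proof that a prime 3-fold exists, although the formats of \cite{CD} may cover those of codimension 5. The last column refers to the equations in Section \ref{examples}.

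\begin{table}[ht]
\caption{Non-Gorenstein prime Fano 3-folds of index 2 with $h\ge2$}\label{tab}
\begin{tabular}{|c|l|c|}
\hline
$h$ & Baskets & Model\\
\hline\hline
2 & $[1,2]$;\ $[1,4]$;\ $[1,6]$;\ $[1,8]^*$;\ $[1,10]^*$ & 1\\
2 & $2\times[1,2]$;\ $[1,2]+[1,4]$;\ $[1,2]+[1,6]^*$ & 2\\
2 & $[1,2]+[1,8]^*$;\ $2\times[1,4]^*$;\ $[1,4]+[1,6]^*$ & 2\\
2 & $3\times[1,2]$;\ $2\times[1,2]+[1,4]^*$ & 3, 4\\
2 & $[2,3]$;\ $[2,5]$;\ $[2,7]^*$;\ $[2,9]^*$ & 5\\
2 & $[3,4]$;\ $[1,2]+[2,3]$;\ $[1,2]+[2,5]^*$ & 6, 7, 8\\
2 & $2\times[1,2]+[2,3]^*$;\ $2\times[2,3]^*$ & 9, 10\\
\hline
3 & $[1,2]$;\ $[1,4]$;\ $2\times[1,2]$;\ $[1,2]+[1,4]^*$ & 11\\
3 & $[2,3]$;\ $[2,5]^*$ & 12\\
\hline
4 & $[1,2]$;\ $[1,4]^*$;\ $2\times[1,2]^*$;\ $[2,3]^*$ & 13, 14, 15\\
\hline
5 & $[1,2]$ & 13\\
\hline
\end{tabular}
\end{table}

\section{Background}\label{background}

A divisor over a variety or pair is \emph{crepant} if its discrepancy is zero. We use the following facts from \cite[\S5.3]{KM98}. A Gorenstein canonical 3-fold point is the centre of a crepant divisor if and only if it is not cDV. If its first weighted blow-up has a Du Val exceptional surface, there is exactly one such divisor. A double point is cDV if its quadratic part has rank at least 2. A point $z^2=F$ is cDV if the cubic part of $F$ is not a cube, and is not cDV if $F$ has multiplicity at least 4.

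A curve of Du Val points carries one crepant divisor for each monodromy orbit on its Dynkin diagram. We call the curve \emph{split} if the monodromy is trivial.

A Weierstrass model $z^2=u^3+fu+g$ over a smooth surface is cDV except over the \emph{$(4,6)$-points}, where $f$ and $g$ have multiplicities at least 4 and 6. Blowing up such a point and rescaling $f,g$ gives a crepant model. The new curve carries one crepant divisor for each monodromy orbit of components of its Kodaira fibre. For elliptic surfaces we refer to \cite{SS}.

Suppose that a function of $\alpha,\beta,\tau$ has nondegenerate Hessian in $\alpha,\beta$. It defines an $A_{k-1}$ singularity, where $k$ is the order in $\tau$ of its \emph{critical value} with respect to $\alpha,\beta$. A smooth curve through the singular point meets an end of the exceptional chain if and only if the Jacobian ideal has order one along it.

\begin{lemma}\label{pencil}
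Let $F=v^2+\tau^k\phi(\tau)$ and $G\in\C[[v,\tau]]$. If $F+yG$ has an $A_{k-1}$ singularity at the origin for general $y$, then $G\in(v^2,v\tau^{\lceil k/2\rceil},\tau^k)$.
\end{lemma}

\begin{proof}
The critical value is $\tau^k\phi+yG(0,\tau)-\frac14y^2G_v(0,\tau)^2+O(y^3)$.
\end{proof}

\begin{lemma}\label{RS}
Let $U$ be a normal quasi-projective 4-fold with $\Cl(U)=0$. If a free linear system on $U$ defines a quasi-finite map, then its general member has trivial class group.
\end{lemma}

\begin{proof}
By Zariski's main theorem, $U$ is open in a normal projective variety on which the system is ample and free. There, restriction to a general member is an isomorphism on class groups \cite{RS}.
\end{proof}

\section{Double covers}\label{covers}

In Sections \ref{covers}--\ref{pencils}, $X$ satisfies the hypotheses of Theorem \ref{main}. Its basket consists of points $P_i=[b_i,c_i]$ for $1\le i\le n$, and we put
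\[
m_i=\tfrac12(r_i-1),\qquad m=\sum m_i,\qquad N=\sum\tfrac12(b_i-1)(c_i-1).
\]

\begin{proposition}\label{general}
After a deformation preserving primeness and the Hilbert series, $X$ has quotient singularities and a quasi-smooth K3 elephant $S$. Moreover $S$ is very general in a family with $19-2m$ moduli, and $\Cl(S)=\Z\cdot A$.
\end{proposition}

\begin{proof}
Sano's theorem \cite{Sano} deforms $X$, together with an elephant having isolated singularities, to such a quasi-smooth pair. The class group of the very general fibre injects into that of $X$ by specialisation \cite[\S12.1]{KM92}. The class $A$ extends, because $A-kK_X$ is Cartier for suitable $k$ and $H^2(\mathcal O_X)=0$. So the new 3-fold is prime.

Regard $X$ and $S$ as smooth orbifolds. Since $X\setminus S$ is a smooth affine 3-fold,
\[
H^2(T_X(-\log S))=H^2(\Omega^2_X(\log S))=0,
\]
so the pair is unobstructed. The cokernel of $H^1(T_X(-\log S))\to H^1(T_S)$ embeds in $H^2(\Omega_X^2)=\C$. By local Torelli, the deformations of the pair therefore cover those of $(S,A)$, and the very general $S$ has class group of rank one. Finally, the cokernel of the restriction of integral orbifold $H^2$ from $X$ to $S$ embeds in $H_3(X\setminus S,\Z)$, which is torsion free.
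\end{proof}

From now on $(X,S)$ is as in Proposition \ref{general}. The ring $\bigoplus H^0(X,kA)$ is factorial, and every member of $|A|$ or $|A|_S|$ is reduced and irreducible. Let $x_0,\dots,x_{h-1}$ be a basis of $H^0(X,A)=H^0(S,A)$, and let $y$ be the equation of $S$.

At a point $[b,c]$ choose orbifold coordinates $y,U,V$ of weights $2,a,-a$. Then $U^c$ and $V^b$ generate $\mathcal O_S(A)$. The minimal resolution $\wS$ has a chain $e_1,\dots,e_{r-1}$ over this point, and $U,V$ have orders $k/r$ and $1-k/r$ along $e_k$. The pull-back of $A$ to $\wS$ is
\begin{equation}\label{chain}
L+\sum\gamma_ke_k,\qquad \gamma_k=\tfrac1r\min\{ck,\ b(r-k)\},
\end{equation}
summed over all chains. Here $L$ is integral, has degree 1 on $\sigma=e_b$, and has degree 0 on the other $e_k$.

Every member of $|L|$ has exactly one non-exceptional component, of multiplicity one. Hence $L$ is nef and is not a sum of two moving classes. By \cite{SD}, it follows that $|L|$ is free and $L^2=2h-4$. It is not hyperelliptic for $h\ge4$, and its image is cut out by quadrics for $h\ge6$.

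Let $\nu_k$ be the monomial valuation with weights $(2\gamma_k,k/r,1-k/r)$ on $y,U,V$. It is crepant for $(X,S)$. Let $\widehat X\to X$ extract $\nu_b$ at each $P_i$, with exceptional divisor
\[
E_i=\PP(2bc,b,c)\cong\PP(2,1,1).
\]
Along the lines $U=0$ and $V=0$ in $E_i$, the 3-fold $\widehat X$ has split singularities $A_{c-1}$ and $A_{b-1}$. The other $\nu_k$ resolve them. The leading forms of the $x_j$ along $E_i$ span $\langle U^c,V^b\rangle$. So $y$ and the $x_j^2$ generate $-K_{\widehat X}$ everywhere.

\begin{lemma}\label{count}
Let $\widehat Y\to\widehat X$ be the double cover obtained by adjoining $\sqrt y$. Then $\widehat Y$ is Gorenstein and canonical. Exactly $N$ of its crepant divisors have a point as centre, and these points lie in $\{x=0\}$.
\end{lemma}

\begin{proof}
The double cover of $X$ branched in $S$ is quasi-smooth, with points $\frac1r(1,a,-a)$, and $\widehat Y$ is its blow-up with weights $\frac1r(bc,b,c)$. The only point of an exceptional plane that can fail to be cDV is $U=V=0$. This is the toric Gorenstein point given by a lattice triangle of normalised area $bc$, with sides of lattice lengths $b,c,1$. By Pick's formula the triangle has $\frac12(b-1)(c-1)$ interior points.
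\end{proof}

\section{Nets of half elephants}\label{nets}

Suppose $h\ge3$. Then $-K_{\widehat X}$ is nef and big. By Kawamata--Viehweg vanishing, the graded ring of $-\frac12K_{\widehat X}$ reduces modulo $y$ to $\bigoplus H^0(\wS,kL)$. Let $W$ be its $\Proj$ and put $S_W=\{y=0\}$.

The class $L$ contracts no non-exceptional curve, since such a curve would lie in a pencil of members of $|L|$. Every divisor of $X$ meets $S$ in a curve, and $W$ is generically smooth along every curve of $S_W$. Hence the crepant morphism $\widehat X\to W$ is small.

The curves $\sigma_i$ map to disjoint lines of $S_W$. The singular points of $S_W$ are an $A_{c_i-1}$ point $p_i\in\sigma_i$ and, if $b_i>1$, an $A_{b_i-1}$ point $p_i'\in\sigma_i$. The Jacobian ideal has order one along $\sigma_i$ at these points. Each $\sigma_i$ extends to a plane $\PP(1,1,2)\subset W$. Each singular point extends to a split line of singularities, along which $x$ is constant and $y$ varies. All of these pass through the \emph{vertex} $x=0$.

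By Lemma \ref{count}, $W$ is cDV away from the vertex. Setting $y=1$ in its equations gives a canonical singularity that is the centre of exactly $N$ crepant divisors. In particular $W$ is not a cone over $S_W$.

\subsection{The case $h\ge5$}

A quadric equation of $S_W$ extends without a term in $y$, because $W$ contains the vertex. So $h\ge6$ is impossible. For $h=5$ we have
\[
W=\{q(x)=y\ell(x)+f_3(x)=0\},\qquad \ell\ne0.
\]
The quadric is smooth, since otherwise its planes would split $L$ into two moving classes. At a singular point of $S_W$ the hyperplane $\ell$ must be tangent to the quadric. So there is only one such point. The Hessian there is nondegenerate for large $y$, so the basket is $[1,2]$.

\subsection{The case $h=4$}

Here $W=\{yq(x)+f(x)=0\}$, and the quadric $q\ne0$ is singular at every singular point of $S_W$. If $q$ has rank 3, the basket is $[1,2]$ as before.

Let $q=x_0x_1$. The vertex is cDV, so $N=0$ and all $b_i=1$. The critical value with respect to $x_0,x_1$ is $f|_{x_0=x_1=0}+O(1/y)$. It vanishes to order $2m_i$ at $p_i$, so $m\le2$ unless $f=x_0f'+x_1f''$.

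In that case the line $x_0=x_1=0$ lies in a pencil of hyperplane sections of $S_W$. It is therefore $\sigma_1$, and $n=1$. On this line the cubics $f',f''$ have the single common zero $p_1$, where one of them has order one. So neither vanishes identically. The critical value $-f'f''/y+O(1/y^2)$ has order at most 4, and again $m\le2$.

Let $q=x_0^2$. Then $N>0$. The disjoint lines $\sigma_i$ all lie in the plane $x_0=0$, so $n=1$ and $b\ge2$. The plane section $g=f|_{x_0=0}$ is $k\sigma+C$ with $C$ irreducible. On $\wS$ we have $C=L-D$, where $D$ is supported on the chain and contains $\sigma$ with multiplicity $k$. Thus $-2\le C^2=4-2k+D^2\le4-4k$. So $k=1$ and $C$ is a cubic.

Consider a singular point of type $A_{j-1}$ with $j\ge3$. The quadratic part of $f+yx_0^2$ has rank 2, with discriminant a square in $\C(y)$. This forces $f=x_0v+g(v,\tau)$ in suitable local coordinates, with $g$ of multiplicity at least 3 and $\sigma=\{x_0=\tau=0\}$. So $C$ is singular there. An irreducible cubic has at most one singular point, hence $b=2$. Eliminating $x_0$ gives $v^2-4yg$. If $c\ge5$, Lemma \ref{pencil} puts the equation of $C$ in $(v^2,v\tau^2,\tau^4)$, which is impossible for an irreducible cubic. So the basket is $[2,3]$.

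\subsection{The case $h=3$}

Here
\[
W=\{z^2=F\},\qquad F=y^2q+yf_4+f_6.
\]
Let $\Lambda_i\subset\PP^2$ be the image of $\sigma_i$. We use the same letter for a line and its equation. The restriction $f_6|_{\Lambda_i}$ has order 2 at $p_i$ and $p_i'$, and $\Lambda_i$ contains no other singular point of $f_6$. Since the members of $|A|_S|$ are reduced and irreducible,
\begin{equation}\label{splitline}
\text{the $\Lambda_i$ are the only lines on which $f_6$ is a square.}
\end{equation}

\emph{Suppose $q\ne0$.} Then $N=0$, and the conic $q$ is singular at each $p_i$. If it has rank 2, the basket is $[1,2]$. So let $q=\ell^2$ and $m\ge3$. We must show that the basket is $[1,2]+[1,4]$.

The critical value of $F$ with respect to $\ell$ is $yf_4|_\ell+O(1)$, so $\ell\mid f_4$. We can then write $F=(y\ell+f)^2+g(x)$, and $g|_\ell$ has order at least $2m_i$ at $p_i$. If $m\ge4$ or $n\ge3$, then $f_6|_\ell$ is a square, and $n=1$ by \eqref{splitline}. It remains to exclude $n=1$. Near $p=p_1$ expand $f=\sum f^{(j)}\ell^j$ and $g=\sum g^{(j)}\ell^j$, with coefficients that are functions on the line $\ell$.

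If $\ord f^{(0)}=1$, then $y\ell+f$ is a local coordinate whose direction varies with $y$. For general $y$ the singularity is then $A_{\mu-1}$, where $\mu$ is the multiplicity of $g$ at $p$. So $\mu=6$ and $g$ is a product of lines. By \eqref{splitline}, $g$ is a multiple of $\Lambda_1^6$. The other zeros of $f|_{\Lambda_1}$ are then further singular points of $S_W$, a contradiction.

If $\ord f^{(0)}\ge2$, then $\ell\ne\Lambda_1$. So $f_6|_\ell$ is not a square, and $\ord f^{(0)}=2$. With $y'=y+f^{(1)}$ the critical value is
\[
g^{(0)}-\frac{g^{(1)}f^{(0)}}{y'}+\frac{g^{(2)}(f^{(0)})^2-\frac14(g^{(1)})^2}{y'^2}+\cdots .
\]
Hence $\ord g^{(1)}\ge4$ and $\ord g^{(2)}\ge2$. Also $\Lambda_1\mid g$, because $F|_{\Lambda_1}$ is a square. Therefore $g$ has multiplicity at least 4 at $p$. Then $W$ is not cDV at the point $y'=0$ over $p$, a contradiction.

\emph{Suppose $q=0$.} Then $N>0$, so we may assume $b_1\ge2$. Each $\Lambda_i$ divides $f_4\ne0$. The crepant blow-up of the vertex of the double cover has equation
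\begin{equation}\label{vertex3}
z^2=f_4+\varepsilon^2f_6,
\end{equation}
with exceptional locus $\varepsilon=0$. At an $A_{k-1}$ point on $\Lambda=\Lambda_i$, write $f_6=v^2+\Lambda^k\cdot(\text{unit})$. By Lemma \ref{pencil},
\begin{equation}\label{f4}
f_4\in(v^2,v\Lambda^{\lceil k/2\rceil},\Lambda^k).
\end{equation}
If $k\ge3$, splitness makes the coefficient of $v^2$ in $F$ a square in $\C(y)$. So $f_4$ then has multiplicity at least 3.

Let $n\ge2$. The quartic $f_4$ is triple at $p_1\notin\Lambda_2$ and singular at $p_1'$ and $p_2$. So $f_4=\Lambda_1^2\Lambda_2\Lambda'$, where $\Lambda'$ joins $p_1$ and $p_2$. Its only triple point is $p_1$, and \eqref{f4} gives $c_1\le4$. Thus the basket is $[2,3]+[1,2]$ and $N=1$. But the double line gives a second crepant divisor in \eqref{vertex3}. So $n=1$.

Let $b\ge3$. Then $f_4=\Lambda^2f_2$ with $f_2(p)=f_2(p')=0$. If $c\ge5$, then \eqref{f4} at $p$ gives $f_4=\Lambda^3\Lambda'$ with $p\in\Lambda'\ne\Lambda$, and $c\le6$. At $p'$ it gives $b=3$, and no point $[b,c]$ has these values. So $[b,c]=[3,4]$ and $N=3$.

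If $\Lambda\nmid f_2$, then \eqref{vertex3} is cDV and has one $A_1$ curve in $\varepsilon=0$, so $N=2$. Otherwise $f_4=\Lambda^3\Lambda'$ with $p\in\Lambda'$. Then \eqref{vertex3} has a split curve of type $A_2$ or $A_3$ and a non-cDV point over $p$, so $N\ge4$. Both are contradictions, and $b=2$.

Finally let $c\ge7$, and let $T$ be the tangent line to $v=0$ at $p$. It is not a flex line, by \eqref{splitline}. Give $\Lambda$ and $T$ weights 1 and 2. The cubic $f_4/\Lambda$ lies in $(v^2,v\Lambda^3,\Lambda^6)$, so it has no terms of weight at most 5. It is therefore a multiple of $T^3$, and $f_4$ is smooth at $p'$. This contradiction leaves $[2,3]$ and $[2,5]$.

\section{Pencils of half elephants}\label{pencils}

Now let $h=2$. Then $\widehat X\to\PP(1,1,2)$ is an elliptic fibration with sections $E_i$, which we also call $\sigma_i$. They are disjoint away from the vertex. Since $X$ and $S$ have class group $\Z A$, the differences $\sigma_i-\sigma_1$ form a basis of the Mordell--Weil group. By the canonical bundle formula there is a crepant Weierstrass model
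\[
z^2=u^3+f(x,y)u+g(x,y),\qquad \deg f=8,\quad \deg g=12,
\]
with discriminant $\Delta$ of degree 24.

Each $P_i$ gives a \emph{special line} $\ell(x)=0$ over which the fibre has $k=c_i$ components. If $b_i>1$, it gives a second special line with $k=b_i$. These lines are all distinct, because a fibre of $\wS$ contains at most one connected chain of exceptional curves. The fibre is split, of type $I_k$, or of type $III$ or $IV$ when $k=2$ or $3$. The section $\sigma_i$ meets a component adjacent to the one met by all the other $\sigma_j$.

Put $t=x_1/x_0$. Over $\C(t)$ the fibration is a rational elliptic surface $\mathcal E$ over the $y$-line. Let $F_\infty$ be its fibre at $y=\infty$.

\begin{lemma}\label{infinity}
The $\sigma_i$ meet distinct components of $F_\infty$, and $F_\infty$ has a component of multiplicity $b_i$. It is non-reduced if and only if $N>0$.
\end{lemma}

\begin{proof}
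For $1\le j\le b$ consider the monomial valuation with weights $(2bc/r-j,\ b/r,\ c/r)$. It is crepant for $(X,S)$. The function $U^{c-b}$ has the same character as $y$ and no larger value. So every local section of $A$ has value at least $bc/r$. Hence $t$ is non-constant on this divisor, and $x_0^2/y$ has order $j$ along it. It is therefore a component of $F_\infty$ of multiplicity $j$. For $j=1$ it meets $E_i$ on a toric model. Valuations with different centres $P_i$ are distinct.

By Lemma \ref{count}, $N>0$ exactly when the vertex is a $(4,6)$-point on the double cover. This means $\deg_yf\le2$ and $\deg_yg\le3$, which is the condition for $F_\infty$ to be non-reduced.
\end{proof}

\subsection{Reduced fibre at infinity}\label{simple}

Here all $b_i=1$. Let $\ell_i$ be the special line of $P_i$ and $d$ the Euler number of $F_\infty$. The discriminant has degree $12-d$ in $y$ and is divisible by $\prod\ell_i^{2m_i}$, so $m\le d$. If $F_\infty$ has type $II$, $III$ or $IV$, then $n\le3$ and $m\le4$, and the basket is in Table \ref{tab}. So assume $F_\infty=I_d$. The Shioda--Tate formula gives $n+d\le10$, and hence $n\le5$.

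Blow up each $P_i$ with $\nu_2$ instead of $\nu_1$. The anticanonical class restricts to $2L+\sum\sigma_i$, which is nef of square $2n$. As in Section \ref{nets}, the anticanonical model $W'$ has a Gorenstein graded ring. Modulo $y$ this ring is $\bigoplus H^0(kL+\lfloor k/2\rfloor\sum\sigma_i)$.

By Riemann--Roch, the quotient by $x_0,x_1$ is the ring of a genus one curve of degree $n$, with all degrees doubled. This curve is the image of $F_\infty$ after contracting the $\sigma_i$ and the remaining $(-2)$-curves. By Lemma \ref{infinity} it is a cycle of $n$ lines, or a nodal curve if $n=1$. The equations of $W'$ deform those of this cycle, and translations of the variables give the normal forms below.

For $n\ge2$ we use three facts.
\begin{itemize}
\item The surface $\ell_i=0$ consists of a plane $\Pi_i$ through the $i$-th line and one other reduced irreducible component.
\item If $m_i\ge2$, then $W'$ has an $A_{2m_i-2}$ singularity, or worse, along a line of $\Pi_i$ not contained in $x=0$.
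\item By factoriality, an element of degree 2 that vanishes on a divisor dominating $\PP^1_x$ is the equation of that divisor on $X$.
\end{itemize}

\emph{The case $n=1$.} The equation is
\[
z^2+yuz+\alpha z=u^3+\beta u^2+\gamma u+C(x,y),
\]
where $\alpha,\beta,\gamma$ are forms in $x$ of degrees $6,4,8$. Its critical value with respect to $u,z$ is
\[
-C+\frac{\alpha\gamma}{y}+\frac{\gamma^2-\beta\alpha^2}{y^2}+\frac{\alpha^3-4\alpha\beta\gamma}{y^3}+\cdots,
\]
and this is divisible by $\ell_1^{2m}$. Suppose $m\ge6$. Then $C$ is a constant multiple of $\ell_1^{12}$. If $\ell_1^6\mid\alpha$, then $u=0$ gives a second section, which is impossible. Otherwise $\ord\gamma\ge7$, $\ord\beta\ge2$ and $\ord\alpha\ge4$. Then $\ell_1=y=0$ is a $(4,6)$-point, contrary to Lemma \ref{count}. So $m\le5$.

\emph{The case $n=2$.} The two planes give the normal form
\[
z(z+y_1y_2+\alpha)=\ell_1\ell_2\bigl(B_1(y_1)+B_2(y_2)+\beta\bigr).
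\]
Here $\alpha,\beta$ are forms in $x$ of degrees 4 and 6, and $y_j\mid B_j$. We cannot have $B_j=\beta=0$, since the divisor of the other variable $y_k$ would then not be prime. A singular line in $\Pi_i$ is the $y_j$-axis for some $j$. The polynomial part in $y_j$ of the critical value shows that $\ell_i^{2m_i-2}$ divides $B_j$ and $\beta$.

If $m\ge6$, then $\beta=0$, so $B_1,B_2\ne0$. The two axes must then differ and $m_1=m_2=3$. Up to renaming, $B_j=\ell_j^4y_j$. Along the $y_1$-axis, the coefficient of $y_1^{-2}$ in the critical value then has order 2 in $\ell_1$, whereas order 5 is required. So $m\le5$.

\emph{The case $n=3$.} The equation is
\[
y_1y_2y_3+\sum(q_jy_j^2+\alpha_jy_j)+\beta=0,\qquad \Pi_i=\{\ell_i=y_i=0\}.
\]
Thus $\ell_i$ divides $\beta$, and it divides $q_j,\alpha_j$ for $j\ne i$. If $m_i\ge2$, the residual conic in $\Pi_i$ is reducible, so $\ell_i\mid\alpha_i$. The singular line is a $y_j$-axis with $j\ne i$, and $\ell_i^{2m_i-1}$ divides $q_j,\alpha_j,\beta$. In particular $q_j=0$.

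Let $m\ge5$. Then $\beta=0$. So $\alpha_j\ne0$ for each such $j$, as otherwise the other two variables would have a common factor. Hence $m_i=2$, and $\alpha_j$ is a multiple of $\ell_i^3\ell_k$, where $\{i,j,k\}=\{1,2,3\}$. Since $\ell_j\nmid\alpha_j$, we have $m_j=1$. So $m_k=2$, and by the same reasoning the singular line of $\Pi_k$ is also the $y_j$-axis. But $\ell_k^3\nmid\alpha_j$. So $m\le4$.

\emph{The case $n=4$.} The equations are
\[
y_1y_3=q_2y_2+q_4y_4+\alpha,\qquad y_2y_4=q_1y_1+q_3y_3+\beta .
\]
The planes must be $\ell_i=y_i=y_{i+1}=0$. Hence $q_j=\kappa_j\ell_{j+1}\ell_{j+2}$, and $\alpha,\beta$ are multiples of $\prod\ell_i$. No $\kappa_j$ vanishes, since otherwise some surface $\ell_i=0$ would be a union of two quadrics. Substituting $y_j=\ell_{j-1}\ell_jt_j$ gives equations with constant coefficients,
\[
t_1t_3=\kappa_2t_2+\kappa_4t_4+\kappa,\qquad t_2t_4=\kappa_1t_1+\kappa_3t_3+\kappa' .
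\]
Let $\lambda$ be a root of $\kappa_1\lambda^3+\kappa'\lambda^2+\kappa_3\kappa\lambda+\kappa_2\kappa_3^2\kappa_4$. The two equations become proportional when $t_1=\lambda$ and $t_2=\kappa_3\kappa_4/\lambda$. So two independent elements of degree 2 vanish on a divisor dominating $\PP^1_x$, a contradiction.

\emph{The case $n=5$.} The five Pfaffians are $y_{j-1}y_{j+1}=q_jy_j+q_{j-2}q_{j+2}$, with quadratic forms $q_j(x)$. A plane on which $y_3,y_4$ are coordinates requires $q_3=q_4=q_1q_5=0$. So the five planes require fifteen zeros of the $q_j$, and some $q_j$ vanishes identically. Then the generic member of the pencil is singular at a node of the cycle. This gives $d\ge6$, contrary to $n+d\le10$.

\subsection{Non-reduced fibre at infinity}\label{nonsimple}

Summing over the special lines, we have $m=\sum\lfloor k/2\rfloor$. At least one $k$ is odd.

A special fibre of type $III$ or $IV$ has $\ell^{k-1}\mid f$ and $\ell^2\mid g$. For type $IV$, moreover, $g/\ell^2$ is a square on $\ell=0$. For these fibres each divisibility claimed below follows directly, so we give the arguments for $I_k$.

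\emph{The fibre $I_0^*$.} The coefficient $\Delta_\infty$ of $y^6$ in $\Delta$ has degree 12 and is divisible by each $\ell^k$. It has at least two distinct zeros. So no $(4,6)$-point remains after blowing up the vertex of the double cover, and $N=1$.

If $k\ge3$, then $f\equiv-3\xi^2$ and $g\equiv2\xi^3 \pmod{\ell^3}$, where $\xi=\xi_0+\ell\xi_1(y)+\ell^2\xi_2(y)$. By splitness $\xi_0$ is a nonzero constant. The bounds on $\deg_y$ give $\deg\xi_1\le1$ and $\deg\xi_2\le2$. So $\ell^2$ divides the coefficient of $y^2$ in $f$, and $\ell^3$ divides that of $y^3$ in $g$. Thus $\ell^6\mid\Delta_\infty$. The basket is therefore $[2,3]$ together with at most two points $[1,2]$.

\emph{The remaining fibres.} After translating $u$, the equation is
\[
z^2=F_0(u)+yG(u)+y^2C,\qquad G=\eta u^2+\beta u+\kappa,
\]
where $\eta,\beta,C,\kappa$ are forms in $x$ of degrees $2,6,8,10$. The table shows the fibre over the exceptional curve when the vertex of the double cover is blown up, and its contribution to $N$.
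\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Condition & $F_\infty$ & Fibre & Contribution\\
\hline
$\eta\ne0$, $C\ne0$ & $I_1^*$ & $I_2$ & $2$\\
$\eta\ne0$, $C=0$ & $I_j^*$, $j\ge2$ & $I_{2j}$ & at least $3$\\
$\eta=0$, $C\ne0$ & $IV^*$ & $IV$ & $2$, or $3$ if $C$ is a square\\
$\eta=C=0$, $\beta\ne0$ & $III^*$ & $I_0^*$ & $4$, or $5$ if $\beta$ is a square\\
$\eta=C=\beta=0$ & $II^*$ & $IV^*$ & at least $5$\\
\hline
\end{tabular}
\end{center}
In particular $N\ge2$. By Lemma \ref{infinity}, the $b_i$ are at most $2,2,3,4,6$ in the five rows respectively.

Near a special line we \emph{centre} $u$, translating it by a power series in $\ell$ so that $F_0\equiv u^3+au^2\pmod{\ell^k}$ with $a$ a unit. For $k\le3$ we first translate $y$ if necessary. The critical value with respect to $u$ vanishes modulo $\ell^k$. Its coefficients of $y,y^2,y^3,y^4$ give
\begin{equation}\label{cong}
\kappa\equiv0,\quad 4aC\equiv\beta^2,\quad \beta^2(2a\eta-\beta)\equiv0,\quad \beta^2(4a\eta-3\beta)^2\equiv0\pmod{\ell^k}.
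\end{equation}
If $k\ge3$, splitness also gives $\ell\mid\eta$. On the blown-up double cover, where $y=\varepsilon^{-2}$, the equation becomes
\begin{equation}\label{chart}
z^2=u^3+(\eta+\varepsilon^2a)u^2+\varepsilon^2\beta u+\varepsilon^2C+O(\varepsilon^4\ell^k).
\end{equation}

Take one $\sigma_i$ as the zero section. Any other has polynomial coordinates $(u_0,z_0)$, and $\deg_yu_0\le1$ by Lemma \ref{infinity}. Since $z_0^2$ has even degree in $y$, either $u_0$ or $u_0+\eta y$ is independent of $y$. When $\eta\ne0$, we call the two sections \emph{far} in the first case and \emph{near} in the second. Near sections meet components at the same end of $I_j^*$. At a special line with $k\ge3$ belonging to either section, the centred $u_0$ has order exactly one on $S$.

\emph{The case $C\ne0$.} Put $j=\ord\beta$ and $i=\ord\eta$ in centred coordinates. By \eqref{cong}, $\ord C\ge2\lfloor k/2\rfloor$ unless $\ord C=2j\le k-2$. Call a line with the latter property \emph{deficient}. At such a line \eqref{cong} gives either $\min(i,j)\ge k-2j$, or $i=j\ge k/4$.

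If no line is deficient, then $m\le4$. The baskets with $m\le4$, $N\ge2$ and all $b_i\le3$ are in Table \ref{tab}, except for $[3,4]+[1,2]$. For this basket $\eta=0$ and $C$ is a square. The line with $k=4$ gives a $(4,6)$-point of \eqref{chart}. So the count is at least 4, whereas $N=3$.

Suppose some line is deficient and $\eta=0$. Then $(k,j)$ is $(6,2)$, $(8,3)$ or $(9,3)$. Since $\deg C=8$, the basket is one of
\[
[2,3]+[1,6],\qquad [5,6],\qquad [3,8],\qquad [2,9].
\]
The first has $N=1$, the second has $b=5$, and the last is in the table. For $[3,8]$ we have $C=\ell^6\ell'^2$, so \eqref{chart} has just one $(4,6)$-point. The discriminant has multiplicity 15 there. Its blow-up carries an $I_3$ fibre and has no further $(4,6)$-point. So the count is at most 6, whereas $N=7$.

Suppose some line is deficient and $\eta\ne0$. Every line with $k\ge3$ divides the quadratic form $\eta$, and some $k$ is odd. So $(k,i,j)$ is $(4,1,1)$ or $(7,2,2)$. Using $N\ge2$ and $\deg C=8$, we find exactly three special lines $\ell_0,\ell_1,\ell_2$, and $C$ is a multiple of $\ell_0^2\ell_1^4\ell_2^2$. There are two possibilities:
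\begin{itemize}
\item[(A)] the basket is $[2,5]+[1,4]$, with $k=2,5,4$ and $\eta=\ell_1\ell_2$;
\item[(B)] the basket is $[2,7]+[1,2]$, with $k=2,7,2$ and $\eta=\ell_1^2$.
\end{itemize}
If the two sections are near, write $u_0=-\eta y+u_1$ in centred coordinates at the deficient line. Modulo $\ell^k$, the coefficient of $y^2$ in $z_0^2$ is $(\beta-2a\eta)^2/4a+\eta^2u_1$. By \eqref{cong} it has odd order $2j+1$, which is impossible for a square.

So the sections are far. Translate $u_0$ to zero, so that the equation is
\[
z^2=u^3+(a+\eta y)u^2+(B_0+B_1y)u+(D+s\eta y)^2,
\]
where $s$ is a nonzero constant multiple of $\ell_0\ell_1^2\ell_2/\eta$. We have $D=\ell_0\ell_1\ell_2\,p$ and $B_0=\ell_0\ell_1\ell_2\,q$, with $p$ cubic and $q$ quintic.

For small $\delta$, the cubic $u^3+\alpha u^2+Bu+\delta^2$ has a double root near zero exactly when
\[
B=\Psi(\alpha,\delta)=2\delta\sqrt\alpha-\delta^2/\alpha+O(\delta^3)
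\]
for one choice of the square root. So at a line with $k\ge4$,
\[
B_0+B_1y\equiv\Psi(a+\eta y,\ D+s\eta y)\pmod{\ell^{k-1}}.
\]
The constant term in $y$ determines $a$ modulo $\ell^{k-2}$, with $\sqrt a=q/2p+O(\ell)$. In both cases this determines the quartic $a$. Thus $S$ depends only on the nine parameters in $(p,q)$ up to scaling. Since $S$ is very general with $19-2m=9$ moduli, $(p,q)$ satisfies no nontrivial algebraic relation.

However, the coefficient of $y^2$ gives
\[
s\sqrt a-s^2-\frac{D}{4\sqrt a}+O(sD,D^2)\equiv0\pmod{\ell^{\,k-1-2\ord\eta}}.
\]
In case (A) this says that $s\equiv D/4a\pmod{\ell_1^2}$ and $s\equiv\sqrt a\pmod{\ell_2}$. Eliminating the constant in $s$ relates the value of $p^3/q^2$ at $\ell_1$ to that of $q/p$ at $\ell_2$. In case (B) it is a congruence modulo $\ell_1^2$. It determines the derivative of $q/p$ at $\ell_1$ from the values of $p$ and $q$ there. Both relations are nontrivial, so neither case occurs.

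\emph{The case $C=0$.} Now $N\ge3$. By \eqref{cong}, the form $\operatorname{disc}G$ of degree 12 is divisible by $\prod\ell^{2\lceil k/2\rceil}$. If it is nonzero, then $m\le5$. If $m\ge5$, it is a square, possibly zero.

First let $n\ge2$. The only basket with $N\ge3$ and $m\le4$ is $[3,4]+[1,2]$. It requires $\eta=0$ and hence a count of at least 4, which is impossible. So $m\ge5$.

A section with $u_0$ independent of $y$ satisfies $G(u_0)=0$. If $\eta=0$, then $F_\infty=III^*$ and $n=2$. The equation $G(u_0)=0$ gives $\ord\beta\ge k-1$ at every special line. Thus $2m-2=\sum(k-1)\le6$, a contradiction.

If $\eta\ne0$ and every section has a far partner, the same equation gives $\ord\eta\ge(k-1)/2$ for each odd $k$. So $N\le2$, again a contradiction.

The remaining possibility is a single near pair. The Mordell--Weil group is the class group of the affine surface $z^2=F_0+yG$ over $\C(t)$. It is generated by the components of $G=0$. The roots of $G$ are rational, so these generators are trivial or far sections. But the group is generated by a near section, and no multiple of a near section is far. So $n\ge2$ is impossible.

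Now let $n=1$ and $\eta\ne0$, so that $b=2$. Suppose $c\ge11$. Then $G=\eta(u-u_0)^2$. A pole of $u_0$ could only lie at a double zero of $\eta$. That zero would be the line with $k=c$, where \eqref{cong} excludes a pole. By \eqref{cong} again, the form $F_0(u_0)$ of degree 12 has orders at least $c-1$ and 2 at the two special lines. So it is a square, and gives a second section. Hence $c\le9$.

Finally let $n=1$ and $\eta=0$. For $III^*$ we have $r\le11$ and $b\le4$. For $II^*$, \eqref{cong} gives $r\le\deg\kappa=10$. It remains to exclude $[4,5]$, $[3,8]$ and $[4,7]$, for which $N=6,7,9$.

In these cases both special lines give $(4,6)$-points of \eqref{chart}. For $II^*$ the basket is $[4,5]$, and the count is at least $5+1+1=7$. For $III^*$, the blow-up of the point on a line with $k\ge5$ carries a split fibre $I_j$ with $j\ge2\lceil k/2\rceil-4$. So for $[4,5]$ the count is at least $4+2+1=7$. For the other two baskets $\beta=\ell^4\ell'^2$, and the count is at least $5+4+1=10$. Each count exceeds $N$.

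This proves the first assertion of Theorem \ref{main}.

\section{Proof of Main Theorem: contracting the planes}\label{existence}

For existence we reverse the construction. Section \ref{examples} lists canonical 3-folds $Z$ in weighted projective space, with $-K_Z=2H$ and $H=\mathcal O(1)$. Each contains one plane for each point of the desired basket.

Let $\widetilde Z\to Z$ be a crepant $\Q$-factorial terminal model. We \emph{discard} the planes and all exceptional divisors, apart from one divisor in Model 1. Let $Z^\circ\subset\widetilde Z$ be the complement of the discarded divisors, and put
\[
R=\bigoplus_kH^0(Z^\circ,kH),\qquad X=\Proj R.
\]
Let $\wS\subset\widetilde Z$ be a general anticanonical K3 surface, with equation $y$. Let $L$ be the moving part of the system spanned by the $x_j$ on $\wS$. For a valuation $\nu$ put $\mu(\nu)=\min_j\nu(x_j^2/y)$. We shall check four conditions.

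\begin{itemize}
\item[(a)] The discarded divisors cut out on $\wS$ disjoint chains $e_1,\dots,e_{r-1}$ that meet $L$ as in \eqref{chain}. The plane cuts out $e_b$ if $h\ge3$, and $e_{2b}$ if $h=2$. Away from $\{x=0\}$, $Z$ is cDV and has no singular curves other than the lines accounted for by these chains.
\item[(b)] $\Cl(Z^\circ)=\Z\cdot H$.
\item[(c)] The number of crepant divisors of $Z$ over $\{x=0\}$ is
\[
M=\sum(b_ic_i-m_i)\ \text{ if }h\ge3,\qquad M=\sum\tfrac12(2b_i-1)(c_i-b_i+1)\ \text{ if }h=2.
\]
\item[(d)] Suppose the basket contains $[2,c]$, with $h\ge3$ or $c\ge5$. Then there are $(c-1)/2$ crepant divisors with $\mu=2$, on each of which $\phi^2/y^{\deg\phi}$ restricts to a non-constant function for some $\phi\in R$.
\end{itemize}

Write $H|_{\wS}=L+\sum\theta_ke_k$. Then $\theta_k=0$ if $h\ge3$, and $\theta_k=\frac12\max\{0,\min(k,2b-k)\}$ if $h=2$.

\begin{proposition}\label{contract}
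For a basket in Table \ref{tab}, conditions \textup{(a)--(d)} imply that $X$ is a prime Fano 3-fold of index 2 with that basket. It has $h^0(A)=L^2/2+2$ and a Du Val K3 elephant.
\end{proposition}

\begin{proof}
The weak Fano 3-fold $\widetilde Z$ is a Mori dream space \cite{BCHM}, so $R$ is finitely generated. Restriction to $\wS$, where the chains are negative definite, shows that $R_0=\C$ and $R_{<0}=0$. Thus $\widetilde Z\dashrightarrow X$ is a birational contraction. It contracts the discarded divisors and, by (b), no others. So $\Cl(X)=\Z A$ with $A$ ample and $-K_X=2A$.

Let $S$ be the image of $\wS$. The pair $(X,S)$ is crepant to $(\widetilde Z,\wS)$, hence canonical. So $S$ is a Du Val K3 surface, and $X$ is generically smooth along each curve of $S$.

The pull-back of $A$ to $\wS$ is $L+\sum\gamma_k'e_k$. It is nef, so $\theta_k\le\gamma_k'\le\gamma_k$. We first show that every $e_k$ is contracted in $S$.

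If $e_k$ is not contracted, then $\gamma'_k$ is an integer. Moreover $\gamma_k'>\theta_k$. Indeed, $e_k$ is a general curve on a discarded divisor, and that divisor is then contracted onto a curve of $S$. So it has positive discrepancy $2(\gamma_k'-\theta_k)$ over $X$. The only $e_k$ that does not move is $e_1$ in Model 1, and there $\theta_1=\frac12$ is not an integer.

For the baskets of Table \ref{tab}, the interval $(\theta_k,\gamma_k]$ contains an integer only in the situation of (d). In that case $\gamma'_k=1$ and $2\le k\le(c+1)/2$. By nefness the $\gamma'_j$ are convex for $j\ge2$, so no other curve of the chain survives. The subchains on either side contract to points at which $A$ generates the local class group of $S$.

At any point with this property, the cyclic cover of $X$ defined by $A$ contains the smooth cover of $S$ as a Cartier divisor. So the cover is smooth, and $(X,S)$ is locally toric.

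Now consider the crepant divisors of $(X,S)$ with $\mu=2$ whose centres meet $S$. Those over the curve $e_k$ have $\mu\le1$, so the divisors in question are monomial. A monomial valuation lying over $e_j$ satisfies
\[
\mu\le2\gamma_j'-\nu(y),\qquad \mu\equiv2\gamma_j'-\nu(y)\pmod2,\qquad \nu(y)\ge0.
\]
Since $\gamma'_j<2$, there is at most one for each $j$ with $2\le j<k$, and none for other $j$. This gives at most $(c-3)/2$ divisors. But each divisor in (d) has its centre in $S$, or has a centre of positive dimension, which meets $S$. This contradiction shows that all chains are contracted.

Hence $\gamma'_k=\gamma_k$, and the cyclic cover argument shows that $X$ has the quotient points $P_i=[b_i,c_i]$. Every discarded divisor that meets $\wS$ in a curve has its centre at some $P_i$. In particular the plane is the valuation $\nu_b$ or $\nu_{2b}$.

Consider the lattice triangle spanned by this valuation and the divisors $U=0$ and $V=0$. A section $\phi$ of $jH$ on $Z$ satisfies $\nu(\phi)\ge\frac j2\nu(y)$ at the three vertices, and so on the whole triangle. Its other lattice points are therefore crepant divisors of $Z$, with centre $P_i$ on $X$.

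The triangle has sides $b,c,1$ and normalised area $2bc$ if $h\ge3$. It has sides $2b,c-b,1$ and area $2b(c-b)$ if $h=2$. The points over $\{x=0\}$ are the interior points, together with those inside the side of length $2b$ when $h=2$. By Pick's formula there are $M$ of them in all.

By (a) and (c), every discarded divisor now has its centre at a terminal point $P_i$. A crepant divisor of $X$ would have its centre outside $S$ and would be discarded. So there is none, and $X$ is terminal. Finally $H^0(X,A)=H^0(S,A)=H^0(\wS,L)$.
\end{proof}

\section{Examples}\label{examples}

It remains to give the models and check (a)--(d). The $x_j$ have degree 1. The $a_j$ are general forms in $x$, and $g,g_j$ are general forms in $x,y$, of the degrees that make the equations homogeneous. General constant coefficients have been scaled to 1.

To check (c), we blow up $\{x=0\}$. In the equations this amounts to rescaling $x$ by $\sqrt s$. The result is a Gorenstein crepant model $Z'$ with exceptional locus $s=0$. We count the components of $s=0$ and the crepant divisors of $Z'$ centred in it.

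\subsection{Equations for $h=2$}

Put $(\ell_1,\ell_2,\ell_3)=(x_0,x_1,x_0+x_1)$ and $\Lambda=\ell_1\ell_2\ell_3$. In Model 1 the degrees of $y,u,z$ are $2,4,6$. Elsewhere $z$ has degree 4 and the other new variables have degree 2.

\begin{enumerate}
\item For $1\le m\le5$,
\[
z^2+yuz=u^3+x_0g_1u^2+x_0^mg_2u+x_0^{2m}g_3.
\]
The plane is the non-normal surface $x_0=0$. We keep one end divisor of the split $A_{2m-1}$ line $x_0=u=z=0$.

\item For $m_1+m_2\le5$ and $\delta=x_0^{m_1-1}x_1^{m_2-1}$,
\[
z(z+yu+\delta a_1)=x_0x_1(u^3+a_2u^2+\delta a_3u+\delta^2g).
\]
The planes are $x_0=z=0$ and $x_1=z+yu+\delta a_1=0$.

\item $uvy+\ell_2\ell_3u(u+a_1)+\ell_1\ell_2v(v+a_2)+\ell_1\ell_3y(y+a_3)+\Lambda a_4=0$. The planes are $\ell_1=u=0$, $\ell_2=y=0$ and $\ell_3=v=0$.

\item $uvy+\ell_2\ell_3u(u+\ell_1a_1)+\ell_1\ell_2v(v+\ell_1a_2)+\ell_1^3\ell_3(y+\ell_2a_3)=0$, with the same planes.

\item For $c=3,5,7,9$,
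\[
z(z+x_1^2u)=x_0(x_1u^3+\ell_3yu^2+x_0^{c-3}g),
\]
with the plane $x_0=z+x_1^2u=0$.

\item A general sextic in $x,u,v,y$ that contains the plane $x_0=u=0$ and equals $u^3$ modulo $(x)$.

\item A general sextic that contains the planes $x_0=u=0$ and $x_1=v=0$ and equals $u^2v$ modulo $(x)$.

\item With the same two planes,
\[
u^2v+x_1^2u(u+v)+x_0x_1(u+v)(u+v+y)+x_0^2yv+x_0^3x_1a_1=0.
\]

\item The complete intersection
\[
uy_1+vy_2=\Lambda a_4,\qquad uv=\ell_3a_1u+\ell_2a_2v+\ell_1(\ell_2y_1+\ell_3y_2)+\Lambda a_3.
\]
The planes are $\ell_1=u=v=0$, $\ell_2=u=y_2=0$ and $\ell_3=v=y_1=0$.

\item The complete intersection
\[
v_1v_2-uy=x_0x_1a_5,\qquad u^2+a_1u=x_1a_2v_1+x_0a_3v_2+x_0x_1(y+a_4).
\]
The planes are $x_0=u=v_1=0$ and $x_1=u=v_2=0$.
\end{enumerate}

\emph{Condition (a).} Away from $x=0$ and the special members $\ell_i=0$, the 3-fold is smooth by Bertini's theorem. The special members have normal crossings, so $Z$ is cDV along them, with one exceptional point on each singular line of Models 1, 2 and 4. At that point Models 1 and 2 have a cubic term $\ell_iu^2$ and their cubic part is not a cube. Model 4 has quadratic part $u(u+\ell_1a_1)$ there. So these points are cDV too.

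In Models 2--10, the plane belonging to $[b,c]$ contains a singular line outside $x=0$ exactly when $c-b\ge3$. It is the $y$-axis, of split type $A_{c-b-1}$. The plane meets $x=0$ in a line, along which the transversal singularity is $(u^b=\ell_i\ell')/\mu_2=A_{2b-1}$. Here $\ell'$ is a linear form in $x$ that varies along the line. The plane is a component of $\ell_i=0$ and meets an end of each chain, while $L$ meets the middle of the $A_{2b-1}$ chain. This gives the required chain of length $b+c-1$. In Model 1 the chain consists of the curve over the base point of $|2H|$, followed by the $I_{2m}$ fibre with the kept component removed.

\emph{Condition (b).} Apply Lemma \ref{RS} on the open set where the following product is nonzero.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Model & 1, 6 & 2 & 3, 4 & 5 & 7 & 9 & 10\\
\hline
Product & $x_0$ & $x_0x_1uz$ & $\Lambda$ & $x_0x_1u$ & $x_0x_1$ & $\Lambda u$ & $x_0x_1v_1$\\
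\hline
\end{tabular}
\end{center}
In Models 9 and 10 we first eliminate a variable with the first equation. Each factor $\ell_i$ defines a prime divisor on $Z^\circ$. Apart from these divisors, each other factor cuts out one reduced irreducible divisor. So every omitted divisor is a multiple of $H$.

Model 8 is linear in $y$, with coefficient $x_0(x_1u+\ell_3v)$. The complement of its zero locus is open in affine space. Substituting $v=x_1w$ and $u=-\ell_3w$ gives an irreducible cubic in $w$. So (b) holds here too.

\emph{Condition (c).} In Models 1--4 the locus $s=0$ has $n$ components. It meets the singular locus of $Z'$ only along the nodes of the cycle. There $Z'$ is $cA$, generically of the form $\alpha\beta=s^j$. The exponents are $(m)$, $(m-1,1)$, $(1,1,1)$ and $(1,1,2)$ respectively. The count is their sum $m=M$.

Next take Models 6, 7, 9, 10, and Model 5 with $c=3$. Along a component of $s=0$ of multiplicity $b\ge2$, the equation has the form
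\[
u^b=s(\ell_i\lambda+O(u,s)).
\]
Here $\lambda=0$ is a smooth irreducible curve transversal to $\ell_i=0$. Where two components meet, $u^b$ is replaced by $u^2v$ or $u^2v^2$, and the point is $cA$ or smooth. So $Z'$ is cDV. Each component, together with its two split $A_{b-1}$ curves, contributes $2b-1$. The total is $M$.

In Model 5 with $c=2j+3$ and $j\ge1$, the equation of $Z'$ is
\[
z(z+sx_1^2u)=sx_0u^2(x_1u+\ell_3y)+s^{j+1}x_0^{2j+1}\bigl(a_1y^{3-j}+O(s)\bigr).
\]
The divisor $s=0$ and the $A_1$ curves $x_0=0$ and $x_1u+\ell_3y=0$ contribute 3. The curve $u=0$ has non-split type $D_{j+2}$, where $D_3=A_3$, and contributes $j+1$. Only two points, both on this curve, can fail to be cDV. The point $\ell_3=0$ is $cA$ for $j=1$ and $cE_7$ for $j=2$. For $j=3$ its weighted blow-up has a Du Val exceptional surface and contributes 1.

At the point $x_0=0$, the relevant terms after completing the square are
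\begin{equation}\label{special}
\zeta^2=s(s+t)u^2+(\text{a monomial of degree $D$ in }s,t),
\end{equation}
with $t=x_0$ and $D=3j+2$. Blow up the $A_1$ curve $\zeta=s=t=0$. The result is cDV, with a non-split $A_{D-3}$ curve over the point. So the point contributes $\lfloor D/2\rfloor-1$. The totals for $j=1,2,3$ are $6,9,12$, as required.

In Model 8 the locus $s=0$ has two components. The component $u=0$ contains the $A_1$ curves $x_0=0$ and $x_1v+\ell_3y=0$, and the split $A_2$ curve $v=0$. The only non-cDV point is $u=v=x_0=0$. Its tangent cone $u^2v+s(u+v)(u+x_0)$ is a Du Val cubic surface. The total is $2+2+2+1=7=M$.

\emph{Condition (d).} In Model 5 put
\[
\tau=\frac z{x_0u},\qquad \rho=\frac{x_1\tau-u-y}{x_0},\qquad \epsilon=\frac{x_0^{c-4}g}{u^2}.
\]
The equation reads $x_1\rho=y-\tau^2+\epsilon$, so $\tau$ and $\rho$ are regular along the kept divisor $x_0=z=0$. Define
\begin{gather*}
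\phi_2=u,\qquad \phi_3=u\rho,\qquad \phi_4=u\rho^2-\frac{u\epsilon x_1^2}{x_0^2},\\
\phi_5=u\rho^3-\frac{u\epsilon x_1^2(x_0x_1\tau-x_1^3-3x_0y)}{x_0^4}.
\end{gather*}
Eliminating $\tau^2$ shows that these are polynomials in $x_0^{\pm1},x_1,y,u,z$. For $k\le(c+1)/2$, the function $\phi_k$ is also regular along the kept divisor. Hence $\phi_k\in R_k$.

For each such $k\ge2$, the weights $(1,1,0,k-2,k-1)$ on $(x_0,x_1,y,u,z)$ define a crepant divisor with $\mu=2$. With $y=1$, the restriction of $\phi_k$ to it is the non-constant function $\pm u/x_0^{k-2}$.

In Model 8 use $v$ on the double component of $s=0$. For the second divisor, the functions
\[
\psi=\frac{uv+x_1^2(u+v)}{x_0},\qquad \phi=\frac{x_1\psi-v(u+v+y)}{x_0}
\]
lie in $R_3$. On the crepant divisor with weights $(1,1,1,1,0)$ on $(x_0,x_1,u,v,y)$, the restriction of $\phi$ is $-v/x_0$.

\subsection{Equations for $h\ge3$}

Here $y$ has degree 2 and $z$ has degree 3.

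\begin{enumerate}
\setcounter{enumi}{10}
\item Put $p_1=\{x_0=x_2=0\}$ and $p_2=\{x_1=x_2=0\}$, and take
\[
z(z+x_2y+a_1)=x_0g\ \ (n=1),\qquad z(z+x_2y+a_1)=x_0x_1g\ \ (n=2).
\]
For $i\le n$ we require $a_1(p_i)=0$, and that $g$ vanish to order $2m_i-1$ at $p_i$ for all $y$. The planes are $x_0=z=0$ and, if $n=2$, $x_1=z+x_2y+a_1=0$.

\item With $\ell=x_0+x_1$,
\[
z(z+x_0x_1\ell)=x_2(x_0^2x_1y+x_2^2k),
\]
where $k=a_1y+a_2$ for $[2,3]$ and $k=x_2^2a_1$ for $[2,5]$. The plane is $x_2=z+x_0x_1\ell=0$. The singular lines lie over $p=\{x_0=x_2=0\}$ and $p'=\{x_1=x_2=0\}$.

\item For $h=4$ take $y(x_0x_1-x_2^2)=f$. For $h=5$ take $x_3x_4=x_0x_1-x_2^2$ and $yx_4=f$. Here $f(x_0,\dots,x_3)\in(x_0,x_2)$ is general among forms singular at $(0,0,0,1)$. The plane is $x_0=x_2=0$, with $x_4=0$ if $h=5$. These give the two series realised in \cite{PR}.

\item $yx_0x_1=f$. For $[1,4]$, the quartic $f\in(x_0,x_2)$ is general of order at least 4 for the weights $(2,2,1,0)$. For $2\times[1,2]$, the quartic $f\in(x_0,x_2)\cap(x_1,x_3)$ is general among those singular at $(0,0,0,1)$ and $(0,0,1,0)$. These ideals define the planes.

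\item With $\ell=x_2+x_3$ and $C=x_2^2x_3+x_1^2a_1(x_1,x_2,x_3)$,
\[
yx_0^2=x_0x_2x_3\ell+x_1C.
\]
The plane is $x_0=x_1=0$. The singular lines lie over $p=(0,0,0,1)$ and $p'=(0,0,1,0)$.
\end{enumerate}

\emph{Conditions (a) and (b).} Computing critical values at the indicated points gives the split singularities $A_{c-1}$ and $A_{b-1}$. In each case the Jacobian ideal has order one along the line cut out by the plane. Away from the vertex, all other singular points are isolated, and every singular point has quadratic part of rank at least 2, with one exception. This is a point of the singular line of Model 14 with basket $[1,4]$. Its cubic part is $x_1x_2(x_1+x_2)$, so it is $cD_4$.

For (b) in Model 11, apply Lemma \ref{RS} on $x_0x_1x_2z\ne0$ as before. The other models are linear in $y$. Each irreducible factor of the coefficient of $y$ defines a prime divisor on $Z^\circ$, which gives (b).

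\emph{Condition (c).} In Models 11, 13 and 14, $Z'$ is $cA$ along $s=0$. This locus has one component if $m=1$ and two otherwise. It contains a singular curve only for $[1,2]+[1,4]$, where the two components meet in an $A_1$ curve. So the count is $m=M$.

For $[2,3]$ in Models 12 and 15, the locus $s=0$ is irreducible. It contains two $A_1$ curves, a line and a nodal cubic. The only non-cDV point lies over $p$, and its weighted blow-up has a Du Val exceptional surface. The total is $4=M$.

For $[2,5]$ in Model 12, the divisor $s=0$ contains the $A_1$ lines $x_1=0$ and $x_2=0$, and the non-split $A_3$ line $x_0=0$. The only non-cDV point lies over $p$ and has the form \eqref{special} with $D=7$. The total is $1+2+2+2=7=M$.

\emph{Condition (d).} In Model 12 the ring $R$ contains
\[
u=\frac z{x_2},\qquad v=\frac{x_0y-\ell u}{x_2}=\frac{u^2-x_2k}{x_0x_1}.
\]
In Model 15 it contains
\[
u=\frac C{x_0},\qquad v=\frac{\ell u-x_2y}{x_1}=\frac{x_1\ell a_1-x_2u}{x_0}.
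\]
In both models $v/y$ is non-constant on the divisor $s=0$, which has $\mu=2$.

For $[2,5]$, the ring also contains $\phi=(v^2-x_1^2x_2a_1)/x_0$. The weights $(2,1,1,0,3)$ on $(x_0,x_1,x_2,y,z)$ define a second crepant divisor with $\mu=2$. The restriction of $\phi$ to it is $x_0/x_2^2$.

Proposition \ref{contract} now applies to every entry of Table \ref{tab}. This completes the proof of Theorem \ref{main}. \qed

\end{document}
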